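\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hZ}{\widehat{\Z}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}

\title{Optimal Bounds on Torsion From Non-CM Geometric Isogeny Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In 1999, Hindry and Silverman \cite{HS99} asked whether a non-CM elliptic curve over a number field of degree $d$ has $O(\sqrt{d\log\log d})$ rational torsion points, with an absolute constant. We find the exact upper order of torsion in every non-CM geometric isogeny class. It is
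\[
\pi\sqrt{e^\gamma\kappa/3}\cdot\sqrt{d\log\log d},
\]
where $\kappa$ is an explicit invariant of the class. We deduce that their question is equivalent to a uniform form of Ribet's theorem on cyclotomic torsion: the bound $\#E(L)[\tors]\leq c\cdot[L:\Qab]^{2/3}$ for all non-CM elliptic curves over finite extensions $L/\Qab$. In particular, the answer is negative if $\Qab$ is an ample field. We do not decide the question unconditionally.
\end{abstract}
\maketitle

\section{Introduction}
Let $E$ be an elliptic curve over a number field $F$ of degree $d$. The torsion group $E(F)[\tors]$ is finite by the Mordell--Weil theorem, and Merel \cite{Mer96} bounded its order in terms of $d$ alone. For curves with \textit{complex multiplication} (CM), the largest possible order of growth is $d\log\log d$, by work of Breuer \cite{Bre10} and of Clark and Pollack \cite{CP15}. Without CM one expects much less torsion.

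\begin{question*}[Hindry, Silverman {\cite[\S3]{HS99}}]
Is there an absolute constant $c$ such that
\[
\#E(F)[\tors]\leq c\sqrt{d\log\log d}
\]
for every non-CM elliptic curve $E$ over a number field $F$ of degree $d\geq3$?
\end{question*}

Breuer \cite{Bre10} showed that this is the correct order for the base changes of a single non-CM curve, with constants depending on the curve. Genao \cite{Gen24} proved polynomial bounds on a fixed \textit{geometric isogeny class}, that is, on all curves which are $\oQ$-isogenous to a given one. Bounds that are uniform in the curve are weaker. Following work of Clark and Pollack \cite{CP18}, Bourdon and Genao \cite{BG24} obtained $O_\epsilon(d^{3+\epsilon})$ on the union of all rational geometric isogeny classes. Bourdon \cite{Bou26} has since obtained $O_\epsilon(d^{1+\epsilon})$ for rational $j$-invariants. She also showed that a positive answer to the question implies Serre uniformity in every degree \cite[\S7]{Bou26}.

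In this paper we show that the question is really one about the maximal abelian extension $\Qab$ of $\Q$. Ribet \cite{Rib81} proved that $E(L)[\tors]$ is finite whenever $L/\Qab$ is a finite extension. For a non-CM elliptic curve $E/\oQ$ with $j$-invariant $j$, choose a model over $\Q(j)$ and let $\rho_E$ be its adelic Galois representation. We define the \textit{normalized index}
\[
\kappa(E):=\frac{[\GL_2(\hZ):\pm\rho_E(G_{\Q(j)})]}{[\Q(j):\Q]}.
\]
We will see that it depends only on the geometric isogeny class of $E$. Recall also that a field $L$ is \textit{ample}, or \textit{large}, if every smooth curve over $L$ with an $L$-point has infinitely many $L$-points.

\begin{theorem}\label{Thm_Equivalence}
The following are equivalent.
\begin{enumerate}
\item The question of Hindry and Silverman has a positive answer.
\item The numbers $\kappa(E)$ are bounded as $E$ runs over all non-CM elliptic curves over $\oQ$.
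\item There is an absolute constant $c$ such that for every finite extension $L/\Qab$ and every non-CM elliptic curve $E/L$, one has
\[
\#E(L)[\tors]\leq c\cdot[L:\Qab]^{2/3}.
\]
\end{enumerate}
If they hold, then no finite extension of $\Qab$ is ample.
\end{theorem}

Pop \cite{Pop96} showed that ampleness of $\Qab$ would imply Shafarevich's conjecture that its absolute Galois group is free. To our knowledge it is still unknown whether $\Qab$ is ample; see \cite{BF13} for the history. By Theorem \ref{Thm_Equivalence}, this question and that of Hindry and Silverman cannot both have a positive answer. The theorem also shows that a positive answer would bound the torsion of non-CM curves over all abelian number fields by one constant, whatever their degree.

The proof rests on an exact formula for the upper order of torsion. For a family $\cF$ of elliptic curves over number fields, let $T_\cF(d)$ be the largest value of $\#E(F)[\tors]$ with $E/F\in\cF$ and $[F:\Q]=d$. Put $T_\cF(d)=0$ if there is no such curve.

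\begin{theorem}\label{Thm_UpperOrder}
Let $\cF$ be a nonempty union of non-CM geometric isogeny classes, and set $\kappa(\cF):=\sup_{E\in\cF}\kappa(E)\in(0,\infty]$. Then
\[
\limsup_{d\to\infty}\frac{T_\cF(d)}{\sqrt{d\log\log d}}=\pi\sqrt{\frac{e^\gamma\,\kappa(\cF)}{3}},
\]
where $\gamma$ is Euler's constant. In particular, the limit superior is finite and positive for a single class.
\end{theorem}

For classes of bounded degree this leaves only two possibilities, with a wide gap between them. Let $\cI_{d_0}$ be the family of non-CM curves that are geometrically isogenous to a curve whose $j$-invariant has degree at most $d_0$. Thus $\cI_1$ is the non-CM part of the family studied in \cite{BG24}. We say that \textit{Serre uniformity holds in degree $d_0$} if there is a constant $C$ such that $\rho_{E,\ell}(G_k)\supseteq\SL_2(\F_\ell)$ for all primes $\ell>C$ and all non-CM curves $E/k$ with $[k:\Q]\leq d_0$.

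\begin{corollary}\label{Cor_Dichotomy}
If Serre uniformity holds in degree $d_0$, then $T_{\cI_{d_0}}(d)=O(\sqrt{d\log\log d})$. If it fails, then $T_{\cI_{d_0}}(d)\geq d/(2d_0)$ for infinitely many $d$.
\end{corollary}

The arguments are elementary given the cited theorems. Comparing Galois images with stabilizers of torsion subgroups, and testing on division fields of primorial level, follows Breuer \cite{Bre10}. The isogeny invariance of the index over a fixed field appears in \cite[Proposition 2.1.1]{Gre12} and \cite{Gen24}. The two halves of Corollary \ref{Cor_Dichotomy} adapt \cite[\S4.2]{Bre10} and \cite[\S7]{Bou26}. The new ingredient is the normalization by $[\Q(j):\Q]$. It makes the index constant on a whole geometric isogeny class, and it allows the index to be computed over $\Qab$.

These results fall short of a bound for all elliptic curves. We neither prove nor disprove that $\kappa$ is bounded, and we do not improve the general bounds that come from Merel's theorem.

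\section{Background and Prior Results}

\subsection{Results on Galois representations}
All algebraic extensions of $\Q$ are taken inside a fixed algebraic closure $\oQ$, and we write $G_L:=\Gal(\oQ/L)$. For an elliptic curve $E/L$, a choice of isomorphism $E(\oQ)[\tors]\cong(\Q/\Z)^2$ gives a representation
\[
\rho_E\colon G_L\to\GL_2(\hZ).
\]
Its reduction modulo $n$ is denoted $\rho_{E,n}$. Its determinant is the cyclotomic character.

Suppose $E$ is non-CM, with $j$-invariant $j$. Any two models of $E$ over a field $L\ni j$ are quadratic twists of one another. So the group
\[
H(E/L):=\pm\rho_E(G_L)
\]
does not depend on the model. By Serre's open image theorem \cite{Ser72}, it has finite index in $\GL_2(\hZ)$ when $L$ is a number field.

Let $\Omega_E$ be the fixed field of the kernel of $G_{\Q(j)}\to\GL_2(\hZ)/\{\pm1\}$. Since $\det(-1)=1$, the Kronecker--Weber theorem gives $\Qab\subseteq\Omega_E$. If $\Q(j)\subseteq L_0\subseteq\Omega_E$ and $L/L_0$ is finite, then Galois theory gives
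\begin{equation}\label{Eqn_Galois}
[H(E/L_0):H(E/L)]=[L\cap\Omega_E:L_0].
\end{equation}

The next result is needed only for Corollary \ref{Cor_Dichotomy}. Write $\Z_m:=\prod_{\ell\mid m}\Z_\ell$.

\begin{theorem}[Cadoret, Tamagawa \cite{CT13}; {\cite[Proposition 6.1]{BELOV}}]\label{Thm_CT}
Fix $d_0,m\in\Z^+$. There is an integer $M$, supported on the primes dividing $m$, with the following property. For every non-CM elliptic curve $E/k$ with $[k:\Q]\leq d_0$, the image of $G_k$ in $\GL_2(\Z_m)$ contains the kernel of reduction modulo $M$.
\end{theorem}

\subsection{Stabilizers of torsion subgroups}
Let $T\subseteq(\Q/\Z)^2$ be isomorphic to $\Z/m\Z\times\Z/n\Z$ with $m\mid n$. Let $B_T\subseteq\GL_2(\hZ)$ be its pointwise stabilizer. In a suitable basis, $B_T$ consists of the matrices whose first column agrees with that of the identity modulo $m$, and whose second column does so modulo $n$. Counting columns gives
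\begin{equation}\label{Eqn_IndexGL}
[\GL_2(\hZ):B_T]=m^2n^2\prod_{\ell\mid m}\left(1-\frac1\ell\right)\prod_{\ell\mid n}\left(1-\frac1{\ell^2}\right).
\end{equation}
The group $\det B_T$ consists of the units congruent to $1$ modulo $m$, so it has index $\varphi(m)$ in $\hZ^\times$. Therefore
\begin{equation}\label{Eqn_IndexSL}
[\SL_2(\hZ):B_T\cap\SL_2(\hZ)]=mn^2\prod_{\ell\mid n}\left(1-\frac1{\ell^2}\right).
\end{equation}

\subsection{Ample fields}
\begin{theorem}[Pop {\cite[Proposition 1.1]{Pop96}}]\label{Thm_Pop}
A field $L$ is ample if and only if it is existentially closed in $L((t))$. This means that every finite system of polynomial equations and inequations over $L$ that is solvable in $L((t))$ is solvable in $L$.
\end{theorem}

\section{The Normalized Index}
We first show that $\kappa(E)$ can be read off over $\Q$ or over $\Qab$.

\begin{proposition}\label{Prop_TwoFormulas}
Let $E/\oQ$ be non-CM, with $j$-invariant $j$.
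\begin{enumerate}
\item If $F$ is a number field containing $j$, then
\[
[\GL_2(\hZ):H(E/F)]=\kappa(E)\cdot[F\cap\Omega_E:\Q].
\]
\item If $L$ is a finite extension of $\Qab$ containing $j$, then $H(E/L)\subseteq\SL_2(\hZ)$ and
\[
[\SL_2(\hZ):H(E/L)]=\kappa(E)\cdot[L\cap\Omega_E:\Qab].
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) is \eqref{Eqn_Galois} with $L_0=\Q(j)$, combined with the definition of $\kappa(E)$.

For (2), put $H:=H(E/\Q(j))$ and $k:=\Q(j)\cap\Qab$. Since the determinant is the cyclotomic character, we have
\[
[\hZ^\times:\det H]=[k:\Q]\qquad\text{and}\qquad H(E/\Qab(j))=H\cap\SL_2(\hZ).
\]
It follows that
\[
[\SL_2(\hZ):H(E/\Qab(j))]=\frac{[\GL_2(\hZ):H]}{[k:\Q]}=\kappa(E)\cdot[\Q(j):k]=\kappa(E)\cdot[\Qab(j):\Qab].
\]
The last step uses that $\Qab/\Q$ is Galois. Now apply \eqref{Eqn_Galois} with $L_0=\Qab(j)$.
\end{proof}

\begin{proposition}\label{Prop_Invariance}
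If the non-CM elliptic curves $E$ and $E'$ are geometrically isogenous, then $\kappa(E)=\kappa(E')$.
\end{proposition}
\begin{proof}
Let $\phi\colon E\to E'$ be an isogeny over $\oQ$, and let $j,j'$ be the $j$-invariants. An element of $G_{\Omega_E}$ acts on the torsion of $E$ by $\pm1$. It therefore stabilizes $\ker\phi$ and fixes $j'$. Hence $j'\in\Omega_E$, and by symmetry $j\in\Omega_{E'}$. The field $F:=\Q(j,j')$ thus lies in both $\Omega_E$ and $\Omega_{E'}$. By Proposition \ref{Prop_TwoFormulas}(1), it suffices to show that $H(E/F)$ and $H(E'/F)$ have the same index in $\GL_2(\hZ)$.

Choose models of both curves over $F$. Since $\operatorname{Hom}_{\oQ}(E,E')\cong\Z$, we have $\phi^\sigma=\pm\phi$ for all $\sigma\in G_F$. On adelic Tate modules, $\phi$ is given by a matrix $g\in\GL_2(\hZ\otimes\Q)$, and so
\[
\rho_{E'}(\sigma)=\pm g\rho_E(\sigma)g^{-1}.
\]
Thus $H(E'/F)=gH(E/F)g^{-1}$. The group $\GL_2(\hZ\otimes\Q)$ is unimodular, so these two open subgroups of $\GL_2(\hZ)$ have the same Haar measure. Hence they have the same index.
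\end{proof}

\section{Degrees of Fields of Definition of Torsion Subgroups}
We begin with lower bounds on degrees, over both base fields.

\begin{proposition}\label{Prop_LowerBounds}
Let $E/L$ be a non-CM elliptic curve. Suppose $E(L)$ contains a subgroup $T\cong\Z/m\Z\times\Z/n\Z$ with $m\mid n$.
\begin{enumerate}
\item If $L$ is a number field, then
\[
(mn)^2\leq\frac{\pi^2}{3}\cdot\frac{m}{\varphi(m)}\cdot\kappa(E)\cdot[L:\Q].
\]
\item If $L$ is a finite extension of $\Qab$, then
\[
mn^2\leq\frac{\pi^2}{3}\cdot\kappa(E)\cdot[L:\Qab].
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We have $H(E/L)\subseteq\pm B_T$. In case (1), Proposition \ref{Prop_TwoFormulas}(1) and \eqref{Eqn_IndexGL} give
\[
\kappa(E)\cdot[L:\Q]\geq[\GL_2(\hZ):H(E/L)]\geq\frac12\,[\GL_2(\hZ):B_T]\geq\frac12\,(mn)^2\cdot\frac{\varphi(m)}{m}\cdot\frac{6}{\pi^2}.
\]
Case (2) follows in the same way from Proposition \ref{Prop_TwoFormulas}(2) and \eqref{Eqn_IndexSL}.
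\end{proof}

Full level structures show that these bounds are sharp.

\begin{proposition}\label{Prop_Sharpness}
Let $E/\oQ$ be non-CM. There is an integer $M_0\geq3$ with the following property. For every positive multiple $M$ of $M_0$, there is a number field $F_M$ and a model $E_M/F_M$ of $E$ such that $E_M[M]\subseteq E_M(F_M)$ and
\[
[F_M:\Q]=\frac{\#\GL_2(\Z/M\Z)}{2\kappa(E)},\qquad[F_M\Qab:\Qab]=\frac{\#\SL_2(\Z/M\Z)}{2\kappa(E)}.
\]
\end{proposition}
\begin{proof}
Fix a model of $E$ over $\Q(j)$. Let $U(M)\subseteq\GL_2(\hZ)$ be the kernel of reduction modulo $M$. By the open image theorem, we can choose $M_0\geq3$ with $U(M_0)\subseteq H(E/\Q(j))$.

Given a multiple $M$ of $M_0$, let $F_M$ be the fixed field of $\rho_E^{-1}(\pm U(M))$. The group $G_{F_M}$ acts on $E[M]$ through a character with values in $\{\pm1\}$. We let $E_M$ be the twist of $E$ by this character, so that $E_M[M]$ is pointwise rational over $F_M$.

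Both $F_M$ and $F_M\Qab$ are contained in $\Omega_E$. Moreover,
\[
H(E/F_M)=\pm U(M)\qquad\text{and}\qquad H(E/F_M\Qab)=\pm U(M)\cap\SL_2(\hZ).
\]
Since $-1\notin U(M)$, the two degree formulas follow from Proposition \ref{Prop_TwoFormulas}.
\end{proof}

\section{The Proof of Theorem \ref{Thm_UpperOrder}}
We start with the upper bound, for which we may assume $\kappa(\cF)<\infty$. Let $E/F\in\cF$ with $[F:\Q]=d$, and write $E(F)[\tors]\cong\Z/m\Z\times\Z/n\Z$ with $m\mid n$. The Weil pairing shows that $\varphi(m)\leq d$. By the minimal order of $\varphi$ \cite[Theorem 328]{HW08}, this implies
\[
\frac{m}{\varphi(m)}\leq(e^\gamma+o(1))\log\log d
\]
as $d\to\infty$, where the error term depends only on $d$. Proposition \ref{Prop_LowerBounds}(1) now yields
\[
T_\cF(d)^2\leq\left(\frac{\pi^2e^\gamma}{3}+o(1)\right)\kappa(\cF)\cdot d\log\log d.
\]

For the lower bound, fix $E\in\cF$. Apply Proposition \ref{Prop_Sharpness} with $M=M_0\prod_{\ell\leq y}\ell$, where $y>M_0$, and set $d:=[F_M:\Q]$. Then
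\[
d=\frac{M^4}{2\kappa(E)}\prod_{\ell\leq y}\left(1-\frac1\ell\right)\left(1-\frac1{\ell^2}\right).
\]
As $y\to\infty$, Chebyshev's estimates give $\log\log d\sim\log y$. Since $T_\cF(d)\geq M^2$, Mertens' theorem \cite[Theorem 429]{HW08} gives
\[
\frac{T_\cF(d)^2}{d}\geq2\kappa(E)\prod_{\ell\leq y}\left(1-\frac1\ell\right)^{-1}\left(1-\frac1{\ell^2}\right)^{-1}\sim\frac{\pi^2e^\gamma}{3}\,\kappa(E)\log\log d.
\]
Taking the supremum over $E\in\cF$ proves the formula. If $\cF$ is a single class, then $\kappa(\cF)$ is finite by Proposition \ref{Prop_Invariance}. \qed

\begin{proof}[Proof of Corollary \ref{Cor_Dichotomy}]
Suppose that Serre uniformity holds in degree $d_0$, with a constant $C\geq5$. By Theorem \ref{Thm_UpperOrder} and Proposition \ref{Prop_Invariance}, it suffices to bound $\kappa(E)$ when $k:=\Q(j(E))$ has degree at most $d_0$. Put $\Gamma:=\rho_E(G_k)$, and let $\Gamma'$ be its closed commutator subgroup. Since $\Gamma'\subseteq H(E/k\Qab)$, Proposition \ref{Prop_TwoFormulas}(2) gives $\kappa(E)\leq[\SL_2(\hZ):\Gamma']$.

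We argue as in \cite[IV, \S3.4]{Ser68}. Let $\ell>C$ be prime. The simple group $\PSL_2(\F_\ell)$ is a composition factor of $\Gamma$, but not of any closed subgroup of $\prod_{p\neq\ell}\GL_2(\Z_p)$. It is therefore a composition factor of $\Gamma\cap\SL_2(\Z_\ell)$. So this intersection surjects onto $\SL_2(\F_\ell)$, and it equals $\SL_2(\Z_\ell)$ by Serre's lifting lemma. These groups are perfect, so
\[
\Gamma'\supseteq\prod_{\ell>C}\SL_2(\Z_\ell).
\]
Now let $m:=\prod_{\ell\leq C}\ell$, and take $M$ as in Theorem \ref{Thm_CT}. The projection of $\Gamma'$ to $\SL_2(\Z_m)$ contains the closed commutator subgroup of the kernel of $\GL_2(\Z_m)\to\GL_2(\Z/M\Z)$. This is an open subgroup of $\SL_2(\Z_m)$ which does not depend on $E$. Hence $\kappa(E)$ is bounded.

Suppose instead that Serre uniformity fails in degree $d_0$. Then for infinitely many primes $\ell\geq31$ there is a non-CM curve $E/k$ with $[k:\Q]\leq d_0$ whose mod-$\ell$ image does not contain $\SL_2(\F_\ell)$. By \cite[\S2]{Ser72}, this image lies in a Borel subgroup, lies in the normalizer of a Cartan subgroup, or has projective image of order at most $60$.

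In the first case, $E$ acquires a point of order $\ell$ over a field of degree at most $d_0\ell$. In the other two cases the image has order at most $2\ell^2$, so $E$ acquires $\ell^2$ torsion points over a field of degree at most $2d_0\ell^2$. In every case the resulting degree $d$ satisfies $T_{\cI_{d_0}}(d)\geq d/(2d_0)$. These degrees tend to infinity with $\ell$ by Merel's theorem.
\end{proof}

\section{The Proof of Theorem \ref{Thm_Equivalence}}
Let $\cF$ be the family of all non-CM elliptic curves. Each $T_\cF(d)$ is finite by Merel's theorem. So (1) holds exactly when the limit superior in Theorem \ref{Thm_UpperOrder} is finite, that is, exactly when (2) holds.

Assume (2), and let $E$ be a non-CM curve over a finite extension $L/\Qab$. Let $T\cong\Z/m\Z\times\Z/n\Z$, with $m\mid n$, be a finite subgroup of $E(L)$. By Proposition \ref{Prop_LowerBounds}(2),
\[
(\#T)^{3/2}\leq mn^2\leq\frac{\pi^2}{3}\cdot\kappa(\cF)\cdot[L:\Qab].
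\]
Since $T$ was arbitrary, (3) follows.

Assume (3), with constant $c$, and let $E/\oQ$ be non-CM. Take $M$ and $E_M/F_M$ as in Proposition \ref{Prop_Sharpness}, and apply (3) to $E_M$ over $L=F_M\Qab$. This gives
\[
M^3\leq c^{3/2}\cdot[L:\Qab]\leq c^{3/2}\cdot\frac{M^3}{2\kappa(E)}.
\]
Hence $\kappa(E)\leq c^{3/2}/2$, which proves (2).

Finally, suppose that some finite extension $L/\Qab$ is ample. We will contradict (3) by finding, for each $N\geq3$, a non-CM elliptic curve over $L$ with full rational $N$-torsion.

Put $q:=t^N\in L((t))$, and let $j(q)=q^{-1}+744+\cdots$ be the usual series. There is a unique $q'\in q\Q[[q]]$ with
\[
j(q')=j(q)+\tfrac12,
\]
and it satisfies $q'/q\in1+q\Q[[q]]$. Hence $q'$, like $q$, is an $N$th power in $L((t))$. Since $L$ contains the $N$th roots of unity, the Tate curves with parameters $q$ and $q'$ both have full $N$-torsion over $L((t))$; see \cite[Chapter V]{Sil94}.

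Consider the following system of conditions:
\begin{itemize}
\item two short Weierstrass equations have nonzero discriminants;
\item their $j$-invariants differ by $\frac12$;
\item each curve has $N^2-1$ distinct affine points killed by $N$.
\end{itemize}
Using division polynomials, we can express these by an existential formula over $\Q$. The Tate curves above satisfy it in $L((t))$. By Theorem \ref{Thm_Pop}, it is satisfied in $L$.

We obtain elliptic curves $E_1,E_2$ over $L$, both with full rational $N$-torsion, such that $j(E_2)-j(E_1)=\frac12$. The $j$-invariant of a CM curve is an algebraic integer, so at least one $E_i$ is non-CM. This curve has $\#E_i(L)[\tors]\geq N^2$. Since $L$ is fixed and $N$ is arbitrary, (3) fails. \qed

\end{document}
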